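\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\pPol}{\mathsf{pPol}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\mex}{\exists_{\max}}
\newcommand{\mexe}{\exists^1_{\max}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}

\title{Galois correspondences for counting quantifiers\\ and max-implementations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov and Hedayaty asked whether the sets of relations closed under
max-implementation, or under max-quantification, are the invariants of a
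suitable class of partial functions. We answer both questions in the negative,
for all domains with at least eight and at least three elements, respectively.
We also show that their Galois correspondence for the counting quantifier
$\exists_k$ on a set $D$ holds only for $k=1$ and $k=|D|$. For the other values
of $k$ no class of partial functions of finite arity gives such a
correspondence. We then have to use other dual objects, and we provide them for
every finite domain. Functions on periodic sequences describe every family of
counting quantifiers, and sets of partial functions with a lifting property
describe both max-closures as well. Finally, we construct a fixed finite set of
relations whose max-co-clone is undecidable.
\end{abstract}

\section{Introduction}

The algebraic approach to the Constraint Satisfaction Problem (CSP) rests on two
facts. Certain ways of defining new relations from old ones give reductions
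between constraint problems, and the relations definable in these ways are
exactly the invariants of a set of functions. For the decision CSP the
definitions use conjunction and existential quantification
\cite{Jeavons}, and the functions are polymorphisms \cite{Bodnarchuk,Geiger}.
Adding the universal quantifier leads to surjective polymorphisms
\cite{Borner}, while dropping all quantifiers leads to partial polymorphisms
\cite{Fleischer}.

For approximate counting, Bulatov and Hedayaty \cite{BH} introduced
max-implementation, which keeps the assignments that have the largest number of
extensions to a group of auxiliary variables. They also introduced its
one-variable version, max-quantification. They proved that these constructions
give approximation preserving reductions. Their Problems~1 and~2 ask for classes
of partial functions that play the role of polymorphisms for the two
constructions. As a step in this direction they considered the counting
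quantifiers $\exists_k$, `there are at least $k$'. Theorem~12 of \cite{BH}
states that a relation is definable from a set $\Gamma$ by conjunction and the
quantifiers $\exists_k$, $k\in K$, if and only if it is preserved by all partial
polymorphisms of $\Gamma$ that are $k$-subset surjective for every $k\in K$.
The complexity of CSPs with counting quantifiers was studied in \cite{MMS,MS},
and the related unique existential quantifier in \cite{LN}. We know of no
earlier solution to either problem.

In the first part of the paper we give Galois correspondences for all three
kinds of closure on every finite set $D$ (Theorem~\ref{the:galois}). The dual
objects are sets of partial functions whose members can be lifted, within the
set, to additional coordinates. For counting quantifiers such a set can be
assembled into a single function on periodic sequences. This gives the statement
of \cite[Theorem~12]{BH} with periodic functions in place of functions of finite
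arity (Theorem~\ref{the:periodic}). Periodic powers are due to Chen and M\"uller
\cite{CM}, who used them for the quantifiers $\exists,\forall$ on
$\aleph_0$-categorical structures.

These correspondences are not hard to prove. Most of the paper shows that their
dual objects cannot be replaced by individual functions of finite arity.
Theorem~12 of \cite{BH} turns out to be false as stated, already on three
elements (Example~\ref{exa:sums}). Moreover, no other choice of a class of
functions repairs it: for the quantifier $\exists_k$, with or without $\exists$,
a suitable class exists if and only if $k\in\{1,|D|\}$
(Theorem~\ref{the:counting}). Problem~2 has a negative answer whenever
$|D|\ge3$, and Problem~1 whenever $|D|\ge8$ (Theorem~\ref{the:problems}).

In the last part we show that for max-implementation no effective finite
certificates of any kind can serve instead. There is a fixed finite set of
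relations for which it is undecidable whether a given relation has a
max-implementation (Theorem~\ref{the:undecidable}). The proof uses a theorem of
Slobodskoi \cite{Slobodskoi} on finite quotients of groups, together with an
encoding of group actions by linear maps of a kind familiar from the model
theory of modules \cite{Prest}. None of our proofs relies on the results
of~\cite{BH}.

\section{Preliminaries}

Throughout, $D$ is a finite set with $|D|\ge2$, and $[n]=\{1,\dots,n\}$. The
$i$th entry of a tuple $a$ is $a[i]$. Relations have positive arity and are
identified with their predicates. For $R\subseteq D^{n+m}$ and $a\in D^n$, the
\emph{fibre} of $R$ over $a$ is $\{b\in D^m\mid (a,b)\in R\}$. The relation
$\mex(y_1,\dots,y_m)R$ consists of the tuples $a$ whose fibres have the largest
size. If $R$ is a conjunction of relations from $\Gamma$, this is a
\emph{max-implementation} by $\Gamma$. For $m=1$ we write $\mexe y\,R$, and we
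write $\exists_k y\,R$ for the set of tuples whose fibres have at least $k$
elements.

A \emph{partial co-clone} is a set of relations that contains equality and the
empty relations, and is closed under conjunction and under permuting,
identifying and adding variables. (Every partial function preserves the empty
relations, so omitting them would make the problems fail for a trivial reason.)
Let $K\subseteq[|D|]$. We denote by
\[
\ang\Gamma_K,\qquad \ang\Gamma^1_{\max},\qquad \ang\Gamma_{\max}
\]
the least partial co-clone containing $\Gamma$ and closed, respectively, under
$\exists_k$ for $k\in K$, under $\mexe$, and under $\mex$. The closed sets are
called \emph{$K$-existential partial co-clones}, \emph{max-existential
co-clones}, and \emph{max-co-clones}. The symbol $\cl$ stands for any one of
these operators.

Partial functions have nonempty domains and, unless stated otherwise, finite
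arity. We apply an $n$-ary function $f$ to tuples $a_1,\dots,a_n$ by applying it
to the columns of the matrix with these rows. It \emph{preserves} $R$ if the
result, whenever defined, lies in $R$ for all $a_1,\dots,a_n\in R$. The operators
$\pPol$ and $\Inv$ have their usual meaning. Every set $\Inv(\cF)$ is a partial
co-clone, and the sets $\pPol(\Gamma)$ are the (down-closed) \emph{partial
clones} \cite{Fleischer}. A function is \emph{$k$-subset surjective} if it takes
at least $k$ values on every product of $k$-element subsets of $D$. For $k=1$
this means that it is total. It is \emph{$K$-subset surjective} if this holds
for all $k\in K$.

We say that a class $\cF$ of partial functions \emph{describes} $\cl$ if
\begin{equation}\label{equ:describe}
\cl(\Gamma)=\Inv(\cF\cap\pPol(\Gamma))\qquad\text{for every set $\Gamma$ of relations on $D$.}
\end{equation}
Problems~1 and~2 of \cite{BH} require classes describing $\ang\cdot_{\max}$ and
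$\ang\cdot^1_{\max}$. Theorem~12 of \cite{BH} asserts that the $K$-subset
surjective partial functions describe $\ang\cdot_K$.

The first lemma is standard \cite{Fleischer,Geiger}.

\begin{lemma}\label{lem:generation}
Let $C$ be a partial co-clone and $a_1,\dots,a_n\in D^\ell$. The least relation
in $C$ containing these tuples consists of all tuples $g(a_1,\dots,a_n)$ with
$g\in\pPol(C)$. In particular, $\Inv(\pPol(C))=C$.
\end{lemma}

\begin{proof}
Let $S$ be this least relation. It contains all the tuples $g(a_1,\dots,a_n)$.
Conversely, for $b\in S$ let $g$ map the $p$th column of the matrix to $b[p]$.
If every $a_i$ satisfies a constraint $R(x_{p_1},\dots,x_{p_s})$ with $R\in C$,
then so does $b$, by the minimality of $S$. Taking $R$ to be equality shows that
$g$ is well defined, and taking arbitrary $R$ shows that $g\in\pPol(C)$.
\end{proof}

The next lemma contains the two observations behind all our negative answers.

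\begin{lemma}\label{lem:criterion}
(1) Suppose that $R\notin\cl(\Gamma)$, but $R\in\cl(\Inv(f))$ for every
$f\in\pPol(\Gamma)$ that does not preserve $R$. Then no class of partial
functions describes $\cl$.

(2) If $f$ preserves all relations of arity at most $|\Dom(f)|$ obtained from
$S$ by identifying variables (possibly none), then $f$ preserves $S$.
\end{lemma}

\begin{proof}
(1) If $\cF$ describes $\cl$, then some $f\in\cF\cap\pPol(\Gamma)$ does not
preserve $R$. Applying (\ref{equ:describe}) to $\Inv(f)$ gives
$\cl(\Inv(f))\subseteq\Inv(f)$, a contradiction.

(2) A matrix to which $f$ applies has at most $|\Dom(f)|$ distinct columns.
Identify the variables whose columns are equal.
\end{proof}

Several constructions start from disjoint subsets of $D$, called
\emph{classes}. A relation is \emph{homogeneous} if each of its tuples has all
entries in one class. A \emph{diagonal} is a relation
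$\{(a,\dots,a)\mid a\in D\}$. A \emph{connected conjunction} over a set $\cK$ of
relations is a conjunction of equalities and at least one constraint from $\cK$,
such that the hypergraph formed by the scopes is connected.

\begin{lemma}\label{lem:blocks}
Let $\cK$ be a set of homogeneous relations closed under connected conjunctions.
Suppose that applying a quantifier of $\cl$ to a nonempty member of $\cK$,
leaving at least one variable free, gives a member of $\cK$ or an empty
relation. Then every homogeneous relation in $\cl(\cK)$ that has tuples in two
different classes is a diagonal or belongs to $\cK$.
\end{lemma}

\begin{proof}
Consider the empty relations together with all direct products, up to the order
of coordinates, of diagonals and members of $\cK$. Splitting a conjunction into
connected components shows that they form a partial co-clone. A fibre of a
product is a product of fibres. Hence a quantifier acts on a nonempty product
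factor by factor, and a factor with no remaining variables either disappears or
makes the result empty. So this partial co-clone contains $\cl(\cK)$. If a
product of two or more factors has tuples in two classes, then mixing these
tuples shows that it is not homogeneous.
\end{proof}

\section{Galois correspondence}

Let $E=(E_1,\dots,E_n)$ be a sequence of $k$-element subsets of $D^m$. List the
elements of $E_i$ lexicographically as $e_i^1,\dots,e_i^k$, and form the tuples
\[
c_j=(e_1^1[j],\dots,e_n^1[j],\ \dots,\ e_1^k[j],\dots,e_n^k[j])\in D^{nk},\qquad j\in[m].
\]
For $x\in D^n$ let $x^{(k)}\in D^{nk}$ be $x$ repeated $k$ times. An $nk$-ary
partial function $g$ is a \emph{lift} of an $n$-ary partial function $h$ over
$E$ if $g(x^{(k)})=h(x)$ for all $x\in\Dom(h)$ and $g$ is defined on
$c_1,\dots,c_m$. The \emph{value} of the lift is $(g(c_1),\dots,g(c_m))$. Let
$V_\cF(h,E)$ be the set of values of the lifts of $h$ over $E$ that belong to
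$\cF$.

\begin{defin}
A set $\cF$ of partial functions is \emph{$K$-extensible} if
$|V_\cF(f,E)|\ge k$ for all $f\in\cF$, all $k\in K$, and all sequences $E$ of
$k$-element subsets of $D$. It is \emph{$m$-balanced} if for all $f\in\cF$, all
$k\ge1$, and all sequences $E$ of $k$-element subsets of $D^m$,
\[
|V_\cF(f,E)|\ge k\qquad\text{or}\qquad |V_\cF(h,E)|>k\ \text{ for some }h\colon\Dom(f)\to D.
\]
It is \emph{balanced} if it is $m$-balanced for every $m$.
\end{defin}

\begin{theorem}\label{the:galois}
The operators $\pPol$ and $\Inv$ are mutually inverse, inclusion reversing
bijections between
\begin{itemize}
\item[(a)] $K$-existential partial co-clones and $K$-extensible partial clones;
\item[(b)] max-existential co-clones and $1$-balanced partial clones;
\item[(c)] max-co-clones and balanced partial clones.
\end{itemize}
In each case $\pPol(\Gamma)$ has a largest subset $\cF_\Gamma$ with the
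respective property, and $\cl(\Gamma)=\Inv(\cF_\Gamma)$.
\end{theorem}

\begin{proof}
We first show that $\Inv(\cF)$ is closed for every set $\cF$ with the property.
Let $R\in\Inv(\cF)$ be nonempty, and let $Q$ be obtained by quantifying its last
$m$ variables. Let $k$ be the threshold of the quantifier in case (a), and the
largest size of a fibre in cases (b) and (c). Suppose that $f\in\cF$ applies to
$a_1,\dots,a_n\in Q$, and choose a $k$-element subset $E_i$ of the fibre over
$a_i$. Let $h\colon\Dom(f)\to D$, and let $g\in\cF$ be a lift of $h$ over $E$
with value $d$. Applying $g$ to the tuples $(a_i,e_i^t)\in R$ gives
$(h(a_1,\dots,a_n),d)\in R$. Thus $V_\cF(h,E)$ is contained in the fibre over
$h(a_1,\dots,a_n)$. In cases (b) and (c) this excludes the second alternative of
the definition. So in all cases $|V_\cF(f,E)|\ge k$, and
$f(a_1,\dots,a_n)\in Q$.

Next let $C$ be closed and $\cF=\pPol(C)$. Take an $n$-ary $f\in\cF$ with domain
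$X$, and a sequence $E$ as in the definition. We view functions $X\to D$ as
tuples indexed by $X$. Put $r_i=(x[i])_{x\in X}$, so that $f(r_1,\dots,r_n)=f$.
Let $S$ be the least relation in $C$ containing all tuples $(r_i,e_i^t)$. The
columns of the matrix with these rows are the $x^{(k)}$ and the $c_j$. By
Lemma~\ref{lem:generation}, the fibre of $S$ over $h$ is therefore
$V_\cF(h,E)$. The fibre over each $r_i$ has at least $k$ elements.

Let $Q$ be the set of tuples whose fibres in $S$ have at least $k$ elements. In
case (a), $Q=\exists_k y\,S\in C$. In cases (b) and (c), either some fibre has
more than $k$ elements, which is the second alternative, or
$Q=\mex(y_1,\dots,y_m)S\in C$. If $Q\in C$, then $f$ preserves $Q$. Hence
$f\in Q$, that is, $|V_\cF(f,E)|\ge k$. So $\cF$ has the property.

Together with Lemma~\ref{lem:generation} this gives the bijections. Finally,
$\cF_\Gamma=\pPol(\cl(\Gamma))$ has the property. Any $\cF\subseteq\pPol(\Gamma)$
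with the property satisfies $\Inv(\cF)\supseteq\cl(\Gamma)$, and so is contained
in $\cF_\Gamma$.
\end{proof}

Let $D^{\rm per}$ be the set of periodic sequences of elements of $D$. A
\emph{periodic function} is a partial map $\varphi\colon D^{\rm per}\to D$;
compare the periomorphisms of \cite{CM}. Preservation of relations is defined as
before, using matrices with infinitely many rows. We call $\varphi$
\emph{$k$-subset surjective} if it takes at least $k$ values on $\prod_i E_i$
for every periodic sequence $(E_i)$ of $k$-element subsets of $D$.

\begin{theorem}\label{the:periodic}
For all $K$ and $\Gamma$, a relation belongs to $\ang\Gamma_K$ if and only if it
is preserved by every $K$-subset surjective periodic function that preserves
$\Gamma$.
\end{theorem}

\begin{proof}
The relations preserved by a periodic function $\varphi$ form a partial
co-clone. Suppose that $\varphi$ is $k$-subset surjective and preserves $R$, and
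that it applies to a periodic sequence of tuples $a_i\in\exists_k y\,R$, with
result $b$. Choose a $k$-element subset $E_i$ of the fibre over $a_i$, depending
only on the tuple $a_i$. Every value of $\varphi$ on $\prod_iE_i$ lies in the
fibre over $b$. Hence $b\in\exists_k y\,R$, and the `only if' part follows.

Now let $C=\ang\Gamma_K$ and $R\notin C$. By Lemma~\ref{lem:generation}, some
$f_0\in\pPol(C)$ does not preserve $R$. We identify an $n$-ary partial function
with a periodic function defined only on $n$-periodic sequences. It can then
also be regarded as having any arity divisible by $n$, and it preserves the same
relations. Under this identification a lift of $f$ is an extension of $f$.

List all periodic sequences of $k$-element subsets of $D$, for $k\in K$, so that
each occurs $k$ times. We construct a chain $f_0\subseteq f_1\subseteq\cdots$ in
$\pPol(C)$. Let $(E_i)$ be the next sequence in the list, and regard the current
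function $f_t$ as having an arity $n$ divisible by its period. If $f_t$ takes at
least $k$ values on $\prod_iE_i$, put $f_{t+1}=f_t$. Otherwise, by
Theorem~\ref{the:galois}, $f_t$ has a lift $f_{t+1}\in\pPol(C)$ over
$(E_1,\dots,E_n)$ whose value is not among these values. Since $c_1$, repeated
periodically, lies in $\prod_iE_i$, the function $f_{t+1}$ takes a new value on
this product.

The union $\varphi$ of the chain is $K$-subset surjective and does not preserve
$R$. It preserves $C$, because any finitely many elements of its domain lie in
the domain of some $f_t$.
\end{proof}

\section{$k$-Existential co-clones and functions of finite arity}

Each lift multiplies the arity by $k$, and so creates new products of subsets to
be dealt with. This is where the proof of \cite[Theorem~12]{BH} has a gap. Its
last step covers only those choices of subsets in which arguments coming from
the same tuple of the relation receive the same subset. The following example,
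based on the quasi-linear functions of Burle \cite{Burle}, shows that the
statement itself fails.

\begin{example}\label{exa:sums}
Let $\{0,1\}\subseteq D$ and $|D|\ge3$. Call a function
$g_1(x_1)\oplus\dots\oplus g_n(x_n)$, where $g_i\colon D\to\{0,1\}$, a
\emph{sum}. Every map $\{0,1\}\to\{0,1\}$ is affine, so the sums and the
projections form a clone. Let $\Gamma$ be its co-clone of invariant relations.
It does not contain the disequality relation, since constants are sums.

The set $\Gamma$ is closed under $\exists_2$. Indeed, let $(a,c),(a,c')\in
R\in\Gamma$ with $c\ne c'$, and let $g$ be the indicator function of $c$.
Applying $g(x_1)\oplus g(x_2)$ gives $(0,\dots,0,1)\in R$. The $0/1$-tuples of
$R$ are closed under $\oplus$, so each $0/1$-tuple of $\exists y\,R$ has two
extensions. A sum applied to tuples of $\exists_2y\,R$ gives such a tuple.

Every $f\in\pPol(\Gamma)$ is a restriction of a sum or of a projection, because
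these restrictions to $\Dom(f)$ form a relation in $\Gamma$. As $|D|\ge3$, each
$g_i$ is constant on some two-element set, so every sum is constant on a product
of two-element sets. Thus the $2$-subset surjective members of $\pPol(\Gamma)$
are restrictions of projections. They preserve all relations, although
$\ang\Gamma_{\{2\}}=\ang\Gamma_{\{1,2\}}=\Gamma$.
\end{example}

One might hope to correct the theorem by choosing another class of functions.
The main result of this section rules that out.

\begin{theorem}\label{the:counting}
(1) If $K\subseteq\{1,|D|\}$, then the $K$-subset surjective partial functions
describe $\ang\cdot_K$.

(2) Suppose that $K$ contains some $k$ with $1<k<|D|$, and that $|D|\notin K$ or
$|D|>2k$. Then no class of partial functions describes $\ang\cdot_K$.

In particular, for $K=\{k\}$ and $K=\{1,k\}$ such a class exists if and only if
$k\in\{1,|D|\}$. For the family of all counting quantifiers there is none when
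$|D|\ge5$.
\end{theorem}

Part (2) will follow from three lemmas about an increasing chain of clones.
As in the examples of Yanov and Muchnik \cite{YM}, these clones are built from
functions that are nonzero at few points.

Let $A$ be a finite set with distinct elements $0,1,*$. A \emph{tree of depth}
$j\ge0$ is a matrix over $A$ with rows indexed by
$\ve=(\ve_0,\dots,\ve_j)\in\{0,1\}^{j+1}$ and with $j+2$ columns
$r_0,r_1,t_1,\dots,t_j$, subject to two conditions. First, $r_\delta[\ve]=*$ if
$\ve_0=\delta$, and $r_\delta[\ve]=0$ otherwise. Second, $t_\ell[\ve]$ depends
only on $\ve_0,\dots,\ve_\ell$, and changes whenever $\ve_\ell$ alone is changed.
Trees have the following properties.
\begin{itemize}
\item[(T1)] The rows are pairwise distinct.
\item[(T2)] For each $\delta$ there is a row in which all columns other than
$r_\delta$ are nonzero. (Take $\ve_0=1-\delta$ and choose $\ve_1,\dots,\ve_j$ in
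turn.)
\item[(T3)] Deleting $t_\ell$ and the rows with $\ve_\ell=1$ leaves a tree of
depth $j-1$.
\end{itemize}

Let $f\colon A^n\to A-\{*\}$ be a total function. It is \emph{dominated} if for
some $i$ we have $f(x)=0$ whenever $x[i]=0$. It is \emph{$j$-sparse} if there
are a tree of depth $j$ and a map $\sigma\colon\{0,1\}^{j+1}\to[n]$ such that
$f(x)\ne0$ only if $x\sigma=(x[\sigma(\ve)])_\ve$ is a column of the tree. For
$j\ge-1$ let $M_j$ consist of the projections, the dominated functions, and the
$\ell$-sparse functions with $0\le\ell\le j$. Put $M=\bigcup_jM_j$.

\begin{lemma}\label{lem:clone}
Each $M_j$ is a clone.
\end{lemma}

\begin{proof}
Let $h=f(g_1,\dots,g_n)$, where all the functions on the right are in $M_j$ and
$f$ is not a projection. Then $h$ omits $*$. If $h$ vanishes wherever some fixed
$g_i$ does, then $h\in M_j$: it is dominated if $g_i$ is dominated or a
projection, and it is $\ell$-sparse if $g_i$ is. This covers the case of
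dominated $f$.

Let $f$ be $\ell$-sparse via $\sigma$. If all $g_{\sigma(\ve)}$ are projections,
then $h$ is $\ell$-sparse. Otherwise some $g_{\sigma(\ve)}$ omits $*$, and so
$(g_1(x),\dots,g_n(x))\sigma$ never equals $r_{\ve_0}$. By (T2) there is then an
$\ve'$ such that $h$ vanishes wherever $g_{\sigma(\ve')}$ does.
\end{proof}

\begin{lemma}\label{lem:closed}
$\Inv(M)$ is closed under $\exists_t$ for $1\le t<|A|$.
\end{lemma}

\begin{proof}
The case $t=1$ holds for any set of total functions. Let $t\ge2$,
$R\in\Inv(M)$, and $a_1,\dots,a_n\in\exists_ty\,R$. Let $f\in M$ be $n$-ary and
not a projection. Choose distinct elements $e_i^0,e_i^1$ in the fibre over each
$a_i$, and fix $\beta\in A-\{*\}$. Define a function $g$ with arguments indexed
by $(i,\delta)\in[n]\times\{0,1\}$ as follows. It has value $f(x)$ at
$(x[i])_{i,\delta}$ for each $x\in A^n$, value $\beta$ at
$(e_i^\delta)_{i,\delta}$, and value $0$ elsewhere.

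If $f$ is dominated by its $i$th argument, then $g$ is dominated by an argument
$(i,\delta)$ with $e_i^\delta\ne0$. If $f$ is $j$-sparse via $\sigma$, then $g$
is $(j+1)$-sparse. To see this, double each row of the tree, add the column
$t_{j+1}[\ve,\delta]=e^\delta_{\sigma(\ve)}$, and use the map
$(\ve,\delta)\mapsto(\sigma(\ve),\delta)$. Thus $g\in M$. Applying $g$ to the
tuples $(a_i,e_i^\delta)$ gives $(f(a_1,\dots,a_n),\beta)\in R$. There are
$|A|-1\ge t$ choices of $\beta$, so $f(a_1,\dots,a_n)\in\exists_ty\,R$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $1<k<|A|$ and $j\ge0$. Every $S\in\Inv(M_{j-1})$ is obtained from a relation
in $\Inv(M_j)$ by a sequence of quantifiers $\exists_k$.
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Introduce a new coordinate for each map
$z\colon S\to A$, and put
\[
S^+=\{(a,d)\mid a\in S,\ d[z]\ne z(a)\text{ for all }z\}.
\]
Let $\widetilde S$ consist of all results of applying functions from $M_j$ to
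tuples of $S^+$. By Lemma~\ref{lem:clone}, $\widetilde S\in\Inv(M_j)$. Let $S'$
be obtained from $\widetilde S$ by applying $\exists_k$ to all the new
coordinates. Since $|A|-1\ge k$, we have $S\subseteq S'$.

Let $b\in S'$. Since $k\ge2$, there is a tuple $d$ without zero entries such
that $(b,d)\in\widetilde S$. Write
\[
(b,d)=f((a_1,d_1),\dots,(a_n,d_n)),\qquad f\in M_j,\quad (a_i,d_i)\in S^+.
\]
If $f\in M_{j-1}$, then $b\in S$. So let $f$ be $j$-sparse via a tree and a map
$\sigma$. Let $U$ be the set of columns of the matrix with rows $a_1,\dots,a_n$.

\smallskip\noindent{\sc Case 1.} Some column of the tree is not of the form
$x\sigma$ with $x\in U$.

Let $f'$ agree with $f$ on $U$ and vanish elsewhere. If the missing column is
some $r_\delta$, then $f'$ is dominated by (T2). If it is some $t_\ell$, then
$f'$ is $(j-1)$-sparse by (T3). In both cases $b=f'(a_1,\dots,a_n)\in S$.

\smallskip\noindent{\sc Case 2.} Every column of the tree is of this form.

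By (T1) the $2^{j+1}$ tuples $a_{\sigma(\ve)}$ are pairwise distinct. Since
$2^{j+1}\ge j+2$, we can assign to each column $u$ of the tree its own row index
$\ve(u)$. Choose $z\colon S\to A$ with $z(a_{\sigma(\ve(u))})=u[\ve(u)]$ for all
$u$, and put $y=(d_1[z],\dots,d_n[z])$. By the definition of $S^+$, the tuple
$y\sigma$ differs from $u$ in position $\ve(u)$, for every $u$. Hence
$d[z]=f(y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:counting}]
(1) The first paragraph of the proof of Theorem~\ref{the:periodic} applies to
functions of finite arity as well. For the converse we modify the construction
in that proof. If $|D|\in K$, at most $|D|$ lifts over $(D,\dots,D)$ make $f_0$
surjective. If $1\in K$, finitely many further lifts over singletons, which do
not change the arity, make it total.

(2) Let $R_0=\{(a,b)\in A^2\mid a=0\text{ or }b=0\}$. Dominated functions
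preserve $R_0$, so $R_0\in\Inv(M_{-1})$. The binary function with value $1$ at
$(*,0)$ and $(0,*)$, and $0$ elsewhere, is $0$-sparse and does not preserve
$R_0$. So $R_0\notin\Inv(M)$. Also, there are finitely many relations of each
arity. Hence for every $r$ there is $j(r)$ such that $\Inv(M_{j(r)})$ and
$\Inv(M)$ contain the same relations of arity at most $r$.

Suppose first that $|D|\notin K$. Take $A=D$ and $\Gamma=\Inv(M)$. By
Lemma~\ref{lem:closed}, $R_0\notin\ang\Gamma_K$. Let $f\in\pPol(\Gamma)$ and
$j=j(|\Dom(f)|)$. Lemma~\ref{lem:criterion}(2) gives
$\Inv(M_j)\subseteq\Inv(f)$. Repeated use of Lemma~\ref{lem:descent} then gives
$R_0\in\ang{\Inv(f)}_K$, and Lemma~\ref{lem:criterion}(1) applies.

Suppose now that $|D|>2k$. Take disjoint classes $A,B\subseteq D$ with $|A|=k+1$
and $|B|=k$. Let $\cK$ consist of the relations $P\cup Q$, where
$P\subseteq A^n$ and $Q\subseteq B^n$, such that $Q=\emptyset$ or
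$P\in\Inv(M)$. This set is closed under connected conjunctions. It is also
closed under $\exists_t$ applied to relations of arity at least two: for $t\le k$
use Lemma~\ref{lem:closed}, and for $t>k$ the part $Q$ becomes empty. By
Lemma~\ref{lem:blocks}, $R_0\cup B^2\notin\ang\cK_K$.

Let $f\in\pPol(\cK)$ and $j=j(|\Dom(f)|)$. By Lemma~\ref{lem:criterion}(2), $f$
preserves $S\cup B^n$ for every $n$-ary $S\in\Inv(M_j)$. The quantifier
$\exists_k$ takes $B^{n+1}$ to $B^n$. So Lemma~\ref{lem:descent} gives
$R_0\cup B^2\in\ang{\Inv(f)}_K$, and Lemma~\ref{lem:criterion}(1) applies again.
\end{proof}

\section{Max-existential co-clones and max-co-clones}

In this section we answer Problems~1 and~2 of \cite{BH}.

\begin{theorem}\label{the:problems}
(1) If $|D|\ge3$, no class of partial functions describes
$\ang\cdot^1_{\max}$. This remains true if periodic functions are allowed.

(2) If $|D|\ge8$, no class of partial functions describes $\ang\cdot_{\max}$.
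\end{theorem}

\subsection{Max-quantification}

\begin{proof}[Proof of Theorem~\ref{the:problems}(1)]
Let $D=\{0,\dots,q\}$ with $q\ge2$, and let $\Gamma=\{\le\}$. Let $C$ consist of
the relations definable by conjunctions of constraints $x\le y$, $x=0$ and $x=q$.
This is a partial co-clone containing $\Gamma$ but not the unary relation
$\{1\}$. We show that it is closed under $\mexe$.

Let $R(x,y)\in C$ be nonempty, where $x$ is a tuple of variables and $y$ is a
single variable. The fibres of $R$ are intervals. If they all have at most one
element, then $\mexe y\,R=\exists y\,R$. This relation lies in $C$, because it is
obtained by comparing each lower bound on $y$ with each upper bound. Otherwise
some fibre contains elements $u<v$. The map that sends the elements $\le u$ to
$0$ and the others to $q$ preserves $R$. So some fibre contains $0$ and $q$, and
equals $D$. Then $\mexe y\,R=R(x,0)\wedge R(x,q)\in C$. Thus
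$\{1\}\notin\ang\Gamma^1_{\max}$.

Let $f$ preserve $\le$ but not $\{1\}$. Then $f(1,1,\dots)$ is defined and
differs from $1$. If it equals $0$, monotonicity implies that $f$ preserves
$\{0,1\}$. If it exceeds $1$, then $f$ preserves $\{1,\dots,q\}$. Since
\[
\{1\}=\mexe y\,(x\in\{0,1\}\wedge y\le x)=\mexe y\,(x\in\{1,\dots,q\}\wedge x\le y),
\]
in both cases $\{1\}\in\ang{\Inv(f)}^1_{\max}$. Now apply
Lemma~\ref{lem:criterion}(1). Neither that statement nor the present argument
uses finiteness of the arity.
\end{proof}

\subsection{Max-implementation}

Let $\F=\mathrm{GF}(2)$, and let the classes $A,B\subseteq D$ be disjoint copies
of $\F^2$. We write a tuple in $A^n$ or $B^n$ as a pair $(u,v)$ of vectors in
$\F^n$. A subset $L\subseteq A^n$ is viewed as a digraph on $\F^n$, with an edge
from $u$ to $v$ for each $(u,v)\in L$.

Let $L\subseteq A^n$ and $N\subseteq B^n$, each empty or a linear subspace. We
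call $L\cup N$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] If $(u,v)\in L$, then $(u,0),(v,0)\in N$.
\item[(A2)] If $(0,v)\in L$, then $(0,v)\in N$.
\item[(A3)] If $v$ lies on a closed walk through $0$ in $L$, then $(0,v)\in N$.
\end{itemize}
Restricting vectors to the scope of a constraint takes edges to edges and closed
walks to closed walks. Hence the set $\cK$ of admissible relations is closed
under connected conjunctions.

\begin{lemma}\label{lem:admissible}
If $L\cup N$ is nonempty and admissible, then so is every relation obtained from
it by $\mex$.
\end{lemma}

\begin{proof}
Let $p$ denote projection onto the free variables, and let $L_0$ and $N_0$ be
the intersections of $L$ and $N$ with its kernel. The nonempty fibres of $L$
have size $|L_0|$, and those of $N$ have size $|N_0|$. If $L=\emptyset$ or
$|L_0|<|N_0|$, the result is $pN$ alone, which is admissible. So assume that
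$L\ne\emptyset$ and $|L_0|\ge|N_0|$. Put
\[
U=\{u\mid(u,v)\in L_0\text{ for some }v\},\qquad V=\{v\mid(0,v)\in L_0\}.
\]
Then $|L_0|=|U||V|$, and $U\times V\subseteq N_0$ by (A1) and (A2). Therefore
$N_0=U\times V$ and $|N_0|=|L_0|$, and the result is $pL\cup pN$. It clearly
satisfies (A1).

We claim that if $(u,0)\in N$ and $(pu,v')\in pL$, then there is an edge
$(u,v)\in L$ with $pv=v'$. Choose $(\tilde u,\tilde v)\in L$ projecting to
$(pu,v')$. By (A1), $(u+\tilde u,0)\in N_0$, so $u+\tilde u\in U$. Hence
$(u+\tilde u,e)\in L_0$ for some $e$, and $v=\tilde v+e$ is as required.

By (A1) we again have $(v,0)\in N$, so the claim can be iterated. Thus every
walk from $0$ in $pL$ lifts to a walk from $0$ in $L$. For walks of length one
this proves (A2) for the projection.

To prove (A3), let $0=v_0,v_1,\dots,v_\ell=0$ be a walk in $pL$. Continue it
forever along the loop at $0$, and lift it to a walk $0=w_0,w_1,\dots$ in $L$.
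From step $\ell$ on, choose the next vertex as a function of the current one.
The lifted walk is then eventually periodic. Let $s\ge\ell$ be a multiple of its
period, and put $w_i=0$ for $i<0$. Since $L$ is a subspace, the vertices
$w_i+w_{i-s}$, $i\ge0$, form a walk in $L$. This walk begins with
$w_0,\dots,w_\ell$ and is eventually $0$. By (A3), $(0,w_i)\in N$ for
$i\le\ell$. Hence $(0,v_i)\in pN$.
\end{proof}

For $j\ge2$ let $S_j=L_j\cup N_j$ be the $j$-ary relation with
\[
L_j=\{(u,v)\mid v[i+1]=u[i]\text{ for }1\le i<j\},\qquad
N_j=\{(u,v)\mid v[2]=\dots=v[j]=0\}.
\]
Thus $L_j$ is a de Bruijn graph: an edge shifts a vector one place to the right
and inserts an arbitrary first entry.

\begin{lemma}\label{lem:shift}
(1) $S_2$ is not admissible.

(2) Every relation obtained from $S_j$ by identifying at least two variables is
admissible.

(3) $S_j=\mexe x_{j+1}\,S_{j+1}$.
\end{lemma}

\begin{proof}
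(1) The closed walk $00,10,01,00$ in $L_2$ violates (A3).

(2) Conditions (A1) and (A2) hold for $S_j$ and are inherited under
identification. Suppose that coordinates $i<i'$ are identified. Consider a
closed walk through $0$ in $L_j$ that contains a nonzero vertex. The first
nonzero vertex after $0$ is $10\dots0$, and each further step moves the
rightmost $1$ one place to the right. Before returning to $0$, the walk
therefore visits a vertex with $1$ in position $i$ and $0$ in position $i'$. So
no such walk survives the identification, and (A3) holds trivially.

(3) In both classes the earlier variables determine $v[j+1]$, while $u[j+1]$ is
free. So each tuple of $S_j$ has exactly two extensions, and other tuples have
none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:problems}(2)]
By Lemmas~\ref{lem:blocks}, \ref{lem:admissible} and~\ref{lem:shift}(1), we have
$S_2\notin\ang\cK_{\max}$. Let $f\in\pPol(\cK)$ and $j>|\Dom(f)|$. By
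Lemmas~\ref{lem:shift}(2) and~\ref{lem:criterion}(2), $f$ preserves $S_j$. By
Lemma~\ref{lem:shift}(3), $S_2\in\ang{\Inv(f)}_{\max}$. It remains to apply
Lemma~\ref{lem:criterion}(1).
\end{proof}

\section{Undecidability of max-implementation}

The results above leave open the possibility of describing max-co-clones by some
other finite objects, such as weighted or multi-valued operations. The next
theorem excludes every effective description of this kind.

\begin{theorem}\label{the:undecidable}
There are a finite set $D$ and a finite set $\Gamma$ of at most ternary
relations on $D$ such that it is undecidable whether a given relation belongs to
$\ang\Gamma_{\max}$. It is also undecidable whether a given relation has a
max-implementation by $\Gamma$.
\end{theorem}

We use the following result of Slobodskoi \cite{Slobodskoi}, in the form given
by Bridson and Wilton \cite[Theorem~2.1]{BW}: there is a finitely presented
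group $G$ for which no algorithm decides whether a given word in the generators
has nontrivial image in some finite quotient of $G$.

Add the inverses of the generators as new generators, together with the relators
$aa^{-1}$ and $a^{-1}a$. This gives a monoid presentation of $G$ with generators
$a_1,\dots,a_k$, in which every generator is the first letter of some relator.

\subsection{The relations}

Consider the following systems of linear equations over $\F=\mathrm{GF}(2)$. The
unknowns $z_t$ are vectors, and $T_0,T_1,\dots,T_k,T_*$ are symbols for linear
maps. Some of the listed unknowns deliberately occur in no equation.
\begin{itemize}
\item[(S1)] Unknowns $z_1,z_2$, and no equations.
\item[(S2)] Unknowns $z_1,z_2,z_3$, and the equation $T_0z_1=0$.
\item[(S3)] Unknowns $z_1,z_2$, and the equation $T_*z_1=0$.
\item[(S4)] For each relator $a_{j_1}\cdots a_{j_\ell}$, a system with unknowns
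$z_1,\dots,z_{\ell+1}$ and equations $T_{j_t}z_t=T_0z_{t+1}$ for $t<\ell$, and
$T_{j_\ell}z_\ell=T_0z_1$.
\item[(S5)] For each $j\in[k]$, a system with unknowns $z_1,z_2,z_3$ and
equations $T_0z_3=T_*z_1$ and $T_jz_3=T_*z_2$.
\end{itemize}
Index these systems by $i\in I$, and let system $i$ have $s_i$ unknowns. Add
trivial equations so that all systems have the same number $q$ of equations.
Write the $h$th equation of system $i$ as
\[
\sum_{j,t}\alpha^i_j[h,t]\,T_jz_t=0,\qquad\alpha^i_j[h,t]\in\F.
\]
Each matrix $\alpha^i_j$ is a linear map from $U_i=\F^{s_i}$ to $W_i=\F^q$.

Let $D$ be the disjoint union of all the $U_i$ and $W_i$. Its classes are the
sets $U_i\cup W_i$, and each element has \emph{sort} $U$ or $W$. The set
$\Gamma$ consists of the two addition relations
\[
\bigcup_i\{(a,b,a+b)\mid a,b\in U_i\},\qquad\bigcup_i\{(a,b,a+b)\mid a,b\in W_i\},
\]
and the relations $\alpha_j=\bigcup_i\{(u,\alpha^i_ju)\mid u\in U_i\}$ for
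$j\in\{0,\dots,k,*\}$.

A \emph{model} consists of finite-dimensional $\F$-spaces $Z,Z'$ and linear maps
$T_j\colon Z\to Z'$ and $\pi\colon Z\to\F^m$. Put $Y=\ker\pi$, and let
$\Sol_i\subseteq Z^{s_i}$ be the solution space of system $i$. The model
\emph{defines} the $m$-ary relation $\bigcup_i\pi(\Sol_i)$, where we identify
$(\F^m)^{s_i}$ with $U_i^m$ by transposition. The model is \emph{uniform} if
$\dim(\Sol_i\cap Y^{s_i})$ does not depend on $i$.

\begin{lemma}\label{lem:models}
Let $R=\bigcup_{i\in I}L_i$, where each $L_i$ is a subspace of $U_i^m$.

(1) If $R\in\ang\Gamma_{\max}$, then $R$ is defined by a uniform model.

(2) If $R$ is defined by a uniform model with $\pi$ surjective, then $R$ has a
max-implementation by $\Gamma$.
\end{lemma}

\begin{proof}
(1) Call a relation a \emph{uniform projection} if it is a projection of a
connected conjunction over $\Gamma$ in which all nonempty fibres have the same
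size. Let $\cK$ consist of the homogeneous relations such that each coordinate
has a fixed sort, the part in each class is empty or a subspace, and the
relation is a uniform projection if no part is empty. Then
$\Gamma\subseteq\cK$.

The set $\cK$ is closed under connected conjunctions. Indeed, if no part of the
conjunction is empty, the same holds for each of its constraints. We substitute
their definitions, using disjoint auxiliary variables, and the sizes of the
fibres multiply.

Now apply $\mex$ to a nonempty member of $\cK$. Within one class all nonempty
fibres have the same size. So the result is the union of the projections of
those parts for which this size is largest. If all classes survive, then all the
sizes agree, and the result is again a uniform projection. By
Lemma~\ref{lem:blocks}, $R$ is therefore a uniform projection of some connected
conjunction $\Phi$.

Let $Z$ be the space of assignments of elements of $\F$ to the variables of sort
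$U$ that satisfy the addition and equality constraints of $\Phi$. Define $Z_W$
in the same way for sort $W$. Let $\pi$ be restriction to the free variables.
Let $H$ be the set of remaining constraints of $\Phi$. Each $c\in H$ has the
form $\alpha_{j(c)}(x_c,y_c)$. Define $\widehat T_j\colon Z\to\F^H$ and
$P\colon Z_W\to\F^H$ by
\[
(\widehat T_jz)[c]=\begin{cases}z[x_c]&\text{if }j(c)=j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad (Pw)[c]=w[y_c].
\]
Written out in components, a solution of $\Phi$ in class $i$ is a list
$z_1,\dots,z_{s_i}\in Z$, $w_1,\dots,w_q\in Z_W$ such that
\[
\sum_{j,t}\alpha^i_j[h,t]\,\widehat T_jz_t=Pw_h\qquad\text{for all }h\in[q].
\]
Let $Z'=\F^H/\operatorname{im}P$, and let $T_j$ be the map induced by
$\widehat T_j$. The $z$-parts of the solutions of $\Phi$ form exactly $\Sol_i$,
and each arises from $|\ker P|^q$ solutions. So the model defines $R$, and the
nonempty fibres of $\Phi$ in class $i$ have size
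$|\ker P|^q\,|\Sol_i\cap Y^{s_i}|$. Hence the model is uniform.

(2) Choose coordinates on $Z$ so that $\pi$ is projection onto the first $m$ of
them, and write the $T_j$ as matrices. Take a variable $x_v$ of sort $U$ for
each coordinate $v$ of $Z$. Take one more variable $o$, with the constraints
$o+x_v=x_v$ for all $v$. For each row $\rho$ of the matrices impose the equation
\[
\alpha_0(o)+\sum_{j,v}T_j[\rho,v]\,\alpha_j(x_v)=0,
\]
reading $\alpha_j$ as a function. We express it over $\Gamma$ with auxiliary
variables for the terms and the partial sums, writing $w=0$ as $w+w=w$. The
resulting conjunction is connected, and its auxiliary variables, including $o$,
are determined by the $x_v$. Its solutions in class $i$ correspond bijectively
to $\Sol_i$. By uniformity, its nonempty fibres over $(x_1,\dots,x_m)$ all have
the same size. So it is a max-implementation of $R$.
\end{proof}

\begin{lemma}\label{lem:action}
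A model is uniform if and only if $T_*Y=0$, the map $T_0$ is injective on $Y$,
and there is a linear right action of $G$ on $Y$ with $T_jy=T_0(ya_j)$ for all
$y\in Y$ and $j\in[k]$.
\end{lemma}

\begin{proof}
Let $n=\dim Y$. We compute the dimensions of the solution spaces in $Y$. For
(S1) the dimension is $2n$. For (S2) it is $2n$ exactly when $T_0$ is injective
on $Y$, and for (S3) exactly when $T_*Y=0$. Assume these two conditions. Then
the dimension is $2n$ for (S5).

In (S4) the unknown $z_{\ell+1}$ is free, and $z_1$ determines
$z_2,\dots,z_\ell$. So the dimension is $2n$ exactly when every $z_1\in Y$
extends to a solution. Every generator begins some relator. Hence this holds for
all relators if and only if $T_jY\subseteq T_0Y$ for all $j\in[k]$, and the maps
$y\mapsto(T_0|_Y)^{-1}T_jy$ satisfy the relators.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{the:undecidable}]
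Let $w=a_{j_1}\cdots a_{j_\ell}$ be a nonempty word. Put $m=\ell+1$, and let
$e_0,\dots,e_\ell$ be the standard basis of $\F^m$. Let $\mathcal R_w$ be the set
of relations $\bigcup_iL_i$, with each $L_i$ a subspace of $U_i^m$, such that
\begin{itemize}
\item[(i)] for each $t\in[\ell]$, the triple $(e_{t-1},e_t,0)$ belongs to the
part corresponding to system (S5) with $j=j_t$;
\item[(ii)] the pair $(e_0+e_\ell,0)$ does not belong to the part corresponding
to (S3).
\end{itemize}
The set $\mathcal R_w$ is finite and computable from $w$. We show that if $w$ is
nontrivial in a finite quotient of $G$, then some member of $\mathcal R_w$ has a
max-implementation by $\Gamma$. We also show that if some member lies in
$\ang\Gamma_{\max}$, then $w$ is nontrivial in a finite quotient. Both claims of
the theorem then follow from Slobodskoi's result.

Suppose that $w$ is nontrivial in a finite quotient $\overline G$. Let $Y$ be
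the group algebra $\F[\overline G]$, and let $g_t\in Y$ be the image of
$a_{j_1}\cdots a_{j_t}$, with $g_0=1$. Put $Z=\F^m\oplus Y$ and $Z'=Y$, let $\pi$
be the first projection, and define
\[
T_0(x,y)=y,\qquad T_j(x,y)=ya_j\quad(j\in[k]),\qquad T_*(x,y)=\sum_{t=0}^{\ell}x[t]\,g_t.
\]
This model is uniform by Lemma~\ref{lem:action}. The solution
$((e_{t-1},0),(e_t,0),(0,g_{t-1}))$ of (S5) gives (i), and $g_0+g_\ell\ne0$ gives
(ii). So the relation it defines lies in $\mathcal R_w$. That relation has a
max-implementation by Lemma~\ref{lem:models}(2).

Conversely, let $R\in\mathcal R_w\cap\ang\Gamma_{\max}$. By
Lemma~\ref{lem:models}(1) it is defined by a uniform model, to which
Lemma~\ref{lem:action} applies. By (i), each $e_t$ has a preimage under $\pi$.
Since $T_*Y=0$, the image $b_t$ of this preimage under $T_*$ does not depend on
the choice of preimage. Condition (i) also gives $y_0,\dots,y_{\ell-1}\in Y$ with
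\[
b_{t-1}=T_0y_{t-1},\qquad b_t=T_{j_t}y_{t-1}=T_0(y_{t-1}a_{j_t})\qquad(t\in[\ell]).
\]
As $T_0$ is injective on $Y$, it follows that $b_0=T_0y_0$ and
$b_\ell=T_0(y_0w)$. If $b_0=b_\ell$, then the sum of preimages of $e_0$ and
$e_\ell$ lies in $\ker T_*$, contrary to (ii). Hence $y_0w\ne y_0$, and $w$ has
nontrivial image in the finite group $\mathrm{GL}(Y)$.
\end{proof}

The set $\ang\Gamma_{\max}$ is recursively enumerable, so its complement is not.
Consequently $\ang\Gamma_{\max}$ is not the set of invariants of any recursively
enumerable family of finite objects for which preservation of a relation is
decidable.

\section{Conclusion}

Counting quantifiers and the two max-closures all admit Galois correspondences
on every finite set, but in general not through a class of partial functions of
finite arity. The proofs of Theorems~\ref{the:counting}(2)
and~\ref{the:problems}(2) apply equally to a finite set of functions in place of
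$f$. So in parts (a) and (c) of Theorem~\ref{the:galois} one cannot always
separate a relation from a closed set by a finite extensible or balanced set of
functions.

Some questions remain. The Boolean max-co-clones are listed in \cite{BH}, but we
do not know whether a class of partial functions describes $\ang\cdot_{\max}$
when $3\le|D|\le7$. Theorem~\ref{the:counting} leaves open the sets $K$ that
contain $|D|$ and whose least element $k>1$ satisfies $k<|D|\le2k$. The examples
for Theorems~\ref{the:counting}(2) and~\ref{the:problems}(2) use infinite sets
of relations, and it would be interesting to find finite ones. We also do not
know whether $\ang\Gamma_K$ and $\ang\Gamma^1_{\max}$ are decidable for every
finite $\Gamma$.

\end{document}
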